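\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\nolinenumbers
\hideLIPIcs

\newtheorem{rrule}[theorem]{Reduction Rule}
\newtheorem{brule}[theorem]{Branching Rule}

\newcommand{\IS}{\ensuremath{\mathsf{IS}}}
\newcommand{\MM}{\ensuremath{\mathsf{MM}}}
\newcommand{\Ostar}{\ensuremath{O^{\star}}}
\newcommand{\I}{\ensuremath{\mathcal{I}}}

\title{Induced Matching below Average: Branching on Triangles Gives an Elementary Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Induced Matching below Average}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
We revisit \textsc{Induced Matching}, which asks for $\ell$ disjoint edges in a graph $G$ whose endpoints span no further edge.
Koana [STACS 2023] solved this problem in $49^k \cdot n^{O(1)}$ time for $k = (\MM(G) + \IS(G))/2 - \ell$, where $n$, $\MM(G)$, and $\IS(G)$ are the order, the matching number, and the independence number of $G$.
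That proof relies on the Gallai--Edmonds decomposition, K\H{o}nig's theorem, and the classification of Cameron--Walker graphs.
We give a short proof that needs no theorem from matching theory.
Any triangle allows either a reduction or a six-way branching that lowers $k$.
Once no triangle is left, a greedy argument shows that a solution misses at most $6k$ vertices, and ordinary branching on a vertex finds one.
If the Tutte--Berge formula is used in place of the greedy argument, the base improves from 49 to 36.
\end{abstract}

\section{Introduction}

A set of edges is an \emph{induced matching} if the edges are pairwise disjoint and their endpoints span no other edge.
In \textsc{Induced Matching}, we have to decide whether an $n$-vertex graph $G$ contains such a set of $\ell$ edges.
The problem is NP-hard~\cite{SV82,Cam89}, and it is W[1]-hard with respect to $\ell$ already on bipartite graphs~\cite{MS09}.

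Tractability can be recovered by measuring the distance from $\ell$ to an upper bound.
With the parameter $\frac12 n - \ell$, the problem is called \textsc{Induced Matching Below Trivial Guarantee} (\textsc{IMBTG}) or, with the parameter doubled, \textsc{Almost Induced Matching}.
Moser and Thilikos~\cite{MT09} proved it to be fixed-parameter tractable.
Xiao and Kou~\cite{XK20} solved it in $\Ostar(1.7485^{n - 2\ell})$ time, and Liu and Xiao~\cite{LX23} in $\Ostar(1.6765^{n - 2\ell})$ time, where $\Ostar$ hides polynomial factors.

The matching number $\MM(G)$ and the independence number $\IS(G)$ are two more upper bounds on the size of an induced matching.
Koana~\cite{Koa23} showed that each of them alone leads to an intractable problem.
Their average, which never exceeds $\frac12 n$, behaves differently.

\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}
\textsc{Induced Matching Below Average (IMBA)}\\[2pt]
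\begin{tabular}{@{}ll@{}}
\textbf{Input:} & A graph $G$ and a nonnegative integer $\ell$.\\
\textbf{Question:} & Is there an induced matching with $\ell$ edges in $G$?\\
\textbf{Parameter:} & $k = \frac12(\MM(G) + \IS(G)) - \ell$
\end{tabular}
\end{minipage}}
\medskip

\noindent
As in~\cite{Koa23}, the value of $k$ is supplied with the instance.
Our contribution is a new proof of the main theorem of that paper.

\begin{restatable}[Koana~\cite{Koa23}]{theorem}{main}
\label{thm:main}
There is an $\Ostar(49^k)$-time algorithm for \textsc{IMBA}.
\end{restatable}

The only earlier proof that we know of is the original one.
It computes the Gallai--Edmonds decomposition at each node of a search tree and chooses accordingly among six branching rules.
Five of them work towards a bipartite graph, on which $k = \frac12 n - \ell$ by K\H{o}nig's theorem.
Instances whose parameter has reached zero are analyzed through the classification, due to Cameron and Walker~\cite{CW05}, of the graphs in which some maximum matching is induced.

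Our main observation is that it suffices to reach a \emph{triangle-free} graph.
There the two parameters need not be equal, but on yes-instances they differ by a factor of at most three (Lemma~\ref{lem:key}).
Triangles, in turn, can be removed by looking only at their neighborhoods.
Thus our algorithm never computes a maximum matching, and our proof of Theorem~\ref{thm:main} invokes no external result.
In Section~\ref{ss:base}, which is not needed for that proof, we also obtain the running time $\Ostar(36^k)$.
This answers the question from~\cite{Koa23} of whether a base below 49 is possible.

We keep three things from Koana's paper: the measure, the reduction of pendant triangles, and the plan of branching until the trivial guarantee can take over.
The rules in Section~\ref{ss:imbtg} are standard.
They are special cases of Rules (B1) and (B2) of Liu and Xiao~\cite{LX23}, who trace the underlying exchange argument to~\cite{GRS12,XT17}.
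For other linear inequalities between $n$, $\MM(G)$, and $\IS(G)$, in triangle-free graphs of small maximum degree, see Joos~\cite{Joo13}.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite, simple, and undirected.
We write $N(v)$ for the set of neighbors of $v$ and $\deg(v)$ for its size.
For an edge $uv$, let $N[uv] = N(u) \cup N(v)$; this set contains $u$ and $v$.
A matching \emph{covers} the endpoints of its edges and \emph{misses} all other vertices.

A \emph{solution} of an instance $\I = (G, \ell)$ is an induced matching of $G$ with exactly $\ell$ edges.
To work with integers, we double the parameters of \textsc{IMBA} and \textsc{IMBTG}:
\[
  \mu(\I) = \MM(G) + \IS(G) - 2\ell, \qquad \rho(\I) = |V(G)| - 2\ell .
\]
We call $\mu$ the \emph{measure}.
A solution misses exactly $\rho(\I)$ vertices.
It also shows that $\MM(G) \ge \ell$ and, by choosing one endpoint per edge, that $\IS(G) \ge \ell$.
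Hence $\mu$ and $\rho$ are nonnegative on yes-instances.

\subsection{Two operations}

All our rules consist of the following operations, which we apply only when $\ell \ge 1$.
\emph{Deleting} a vertex set $S$ yields the instance $(G - S, \ell)$.
\emph{Taking} an edge $uv$ yields $(G - N[uv], \ell - 1)$.

\begin{lemma}
\label{lem:ops}
Neither operation turns a no-instance into a yes-instance.
If $M$ is a solution, then we obtain a yes-instance by deleting vertices missed by $M$, and also by taking an edge $uv$ such that at most one edge of $M$ meets $N[uv]$.
Every $uv \in M$ is such an edge.
\end{lemma}
\begin{proof}
An induced matching of $G - S$ is induced in $G$, and one of $G - N[uv]$ can be extended by $uv$.
In the second claim, all edges of $M$ survive the deletion, and all but at most one survive the taking of $uv$.
The last claim holds because $M$ is induced.
\end{proof}

So to prove a rule \emph{correct}, we only have to check that it turns a yes-instance into at least one yes-instance.

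\subsection{FPT algorithm for \textsc{IMBTG}}
\label{ss:imbtg}

The next lemma is weaker than the results of~\cite{XK20,LX23}, but it has a short proof.

\begin{lemma}
\label{lem:imbtg}
An instance $\I = (G, \ell)$ with $G$ triangle-free and $\rho(\I) \ge 0$ can be decided in $\Ostar(7^{\rho(\I)/3})$ time.
\end{lemma}
\begin{proof}
We proceed recursively, returning yes if $\ell = 0$ and no if $\rho < 0$.
If all degrees are at most two, we answer directly: a largest induced matching has $\lfloor (p+1)/3 \rfloor$ edges in a $p$-vertex path and $\lfloor p/3 \rfloor$ edges in a $p$-vertex cycle.

Otherwise, choose a vertex $v$ of degree $d \ge 3$.
One branch deletes $v$, which lowers $\rho$ by one.
It remains to account for solutions that cover $v$.
As there is no triangle, taking an edge $uv$ lowers $\rho$ by $|N[uv]| - 2 = \deg(u) + d - 2$.
\begin{itemize}
\item
If $v$ has a neighbor $u$ of degree one, we add a single branch, which takes $uv$ and lowers $\rho$ by at least two.
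This suffices by Lemma~\ref{lem:ops}, because a solution covering $v$ has only one edge that meets $N[uv] = N(v) \cup \{v\}$.
\item
If not, we add $d$ branches, each taking one edge at $v$ and lowering $\rho$ by at least $d$.
\end{itemize}

Give each node of the search tree the weight $c^{\rho}$, where $c = 7^{1/3} > \frac74$.
We have $c^{-1} < \frac47$, $c^{-2} < \frac37$, and $d c^{-d} \le 3c^{-3} = \frac37$, so the children of a node together weigh no more than the node itself.
Inner nodes have weight at least one, so each level contains at most $c^{\rho(\I)}$ of them.
Both the depth and the number of children per node are at most $|V(G)|$, and the bound follows.
\end{proof}

\section{Algorithm for IMBA}

We state the algorithm in Section~\ref{ss:overview}, give its two rules for triangles in Sections~\ref{ss:rr} and~\ref{ss:br}, and analyze it in Section~\ref{ss:analysis}.

\subsection{Overview}
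\label{ss:overview}

Each recursive call receives an instance $\I = (G, \ell)$ and an integer \emph{budget} $b$, which will always be an upper bound on $\mu(\I)$.
The first call has $b = 2k$.
\begin{enumerate}
\item Return yes if $\ell = 0$. Otherwise, return no if $b < 0$.
\item If Reduction Rule~\ref{rr} is applicable, apply it and go back to Step~1.
\item If $G$ has a triangle, apply Branching Rule~\ref{br} and recurse on the six resulting instances with budget $b - 1$. Return yes if one of these calls does, and no otherwise.
\item Now $G$ is triangle-free. If $0 \le \rho(\I) \le 3b$, decide $\I$ by Lemma~\ref{lem:imbtg}. Otherwise, return no.
\end{enumerate}

\subsection{Reduction Rule}
\label{ss:rr}

\begin{rrule}
\label{rr}
If a triangle has two vertices $u, v$ of degree two, then take $uv$.
\end{rrule}

\begin{lemma}
\label{lem:rr}
Reduction Rule~\ref{rr} is correct and does not increase the measure.
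\end{lemma}
\begin{proof}
The set $N[uv]$ is a clique, so it meets at most one edge of any solution, and Lemma~\ref{lem:ops} applies.
A matching of $G - N[uv]$ can be extended by $uv$, and an independent set by $u$.
Thus $\MM + \IS$ drops by at least two, while $2\ell$ drops by exactly two.
\end{proof}

\subsection{Branching Rule}
\label{ss:br}

\begin{brule}
\label{br}
Choose any triangle.
For each of its three edges $uv$, create two instances, one by deleting $\{u, v\}$ and one by taking $uv$.
\end{brule}

\begin{lemma}
\label{lem:br}
Branching Rule~\ref{br} is correct.
If Reduction Rule~\ref{rr} is not applicable, then the measure drops by at least one in each of the six branches.
\end{lemma}
\begin{proof}
Let $M$ be a solution.
Among the three vertices of the triangle, some two, say $u$ and $v$, are both missed or both covered by $M$.
In the latter case $uv \in M$, since $M$ is induced.
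In either case Lemma~\ref{lem:ops} shows that one of the branches for $uv$ is a yes-instance.

For the measure, let $uv$ be any edge of the triangle and let $w$ be the third vertex.
Deleting $\{u, v\}$ does not increase $\IS$, and it lowers $\MM$ because any remaining matching can be extended by $uv$.
Now consider taking $uv$.
Since the reduction rule is not applicable, one of $u$ and $v$, say $u$, has a neighbor $x$ outside the triangle.
A matching of $G - N[uv]$ can be extended by both $xu$ and $vw$, and an independent set by $u$.
Thus $\MM + \IS$ drops by at least three, while $2\ell$ drops by exactly two.
\end{proof}

\subsection{Correctness and Running Time Analysis}
\label{ss:analysis}

It remains to justify the threshold in Step~4.
The absence of triangles is essential here: a disjoint union of $\ell$ triangles is a yes-instance with $\mu = 0$ and $\rho = \ell$.

\begin{lemma}
\label{lem:key}
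If $\I = (G, \ell)$ is a yes-instance and $G$ is triangle-free, then $\rho(\I) \le 3\mu(\I)$.
\end{lemma}
\begin{proof}
Let $M$ be a solution and let $X$ be the set of the $\rho(\I)$ vertices that it misses.
Choose a maximal family of vertex-disjoint paths, each of the form $(x, y)$ or $(x, u, v, y)$ with $x, y \in X$ and $uv \in M$.
Let $t$ be the number of paths.
Each path enlarges $M$ by one edge: we add $xy$, or we replace $uv$ with $xu$ and $vy$.
Hence $\MM(G) \ge \ell + t$.

Let $Y$ consist of the $\rho(\I) - 2t$ vertices of $X$ that lie on none of the paths.
By maximality, $Y$ is independent.
At least $\ell - t$ edges $uv \in M$ are disjoint from all the paths, and each of them has an endpoint with no neighbor in $Y$.
Indeed, neighbors $x \in Y$ of $u$ and $y \in Y$ of $v$ would give a triangle if $x = y$, and a further path if $x \ne y$.
Add one such endpoint per edge to $Y$.
The resulting set is independent because $M$ is induced, so $\IS(G) \ge (\rho(\I) - 2t) + (\ell - t)$.
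Using $\IS(G) \ge \ell$ in the last step, we conclude that
\[
  \rho(\I) \le 3t + (\IS(G) - \ell) \le 3(\MM(G) - \ell) + (\IS(G) - \ell) \le 3\mu(\I). \qedhere
\]
\end{proof}

\main*

\begin{proof}
By Lemmas~\ref{lem:ops} and~\ref{lem:imbtg}, the algorithm never accepts a no-instance.
The first call has $\mu = b$, so $\mu \le b$ holds throughout by Lemmas~\ref{lem:rr} and~\ref{lem:br}.
Suppose that the current instance is a yes-instance.
Step~1 does not reject it, since $b \ge \mu \ge 0$.
Steps~2 and~3 lead to a yes-instance with fewer vertices.
Step~4 accepts it, since $0 \le \rho \le 3\mu \le 3b$ by Lemma~\ref{lem:key}.
By induction on the number of vertices, every yes-instance is accepted.

Calls with a negative budget return immediately.
For $0 \le i \le 2k$, there are at most $6^i$ calls with budget $b = 2k - i$.
Apart from its recursive calls, each of them takes $\Ostar(7^{b})$ time by Lemma~\ref{lem:imbtg}.
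Up to a polynomial factor, the total time is therefore
\[
  \sum_{i=0}^{2k} 6^i \cdot 7^{2k-i} \le 49^k \sum_{i \ge 0} (6/7)^i = 7 \cdot 49^k. \qedhere
\]
\end{proof}

\subsection{A Smaller Base}
\label{ss:base}

The proof of Theorem~\ref{thm:main} is now complete.
If we allow one classical result, the factor in Lemma~\ref{lem:key} can be reduced to two.
The Tutte--Berge formula (see~\cite{LP86}) provides, for every $n$-vertex graph $G$, a set $A \subseteq V(G)$ such that $G - A$ has exactly $|A| + n - 2\MM(G)$ components of odd order.

\begin{theorem}
There is an $\Ostar(36^k)$-time algorithm for \textsc{IMBA}.
\end{theorem}
\begin{proof}
Let $\I = (G, \ell)$ be a triangle-free instance with a solution $M$, and let $A$ be as above.
The set $M'$ of edges of $M$ that avoid $A$ has size at least $\ell - |A|$.
In each odd component of $G - A$, mark one vertex missed by $M'$.
No component has two marked vertices and $G$ is triangle-free, so each edge of $M'$ has an endpoint with no marked neighbor.
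One such endpoint per edge, together with the marked vertices, gives an independent set.
Hence $\IS(G) \ge \ell + n - 2\MM(G)$, that is,
\[
  \rho(\I) \le 2(\MM(G) - \ell) + (\IS(G) - \ell) \le 2\mu(\I).
\]
We may thus replace $3b$ with $2b$ in Step~4.
As $7^{2/3} < 4$, this step then takes $\Ostar(4^b)$ time, and the sum in the previous proof becomes $\sum_{i=0}^{2k} 6^i \cdot 4^{2k-i} \le 3 \cdot 36^k$.
\end{proof}

\section{Conclusion}

We have seen that triangles are what separates the average guarantee from the trivial one.
They can be removed by a local branching, and without them the two parameters agree up to a factor of two on yes-instances.

In the $\Ostar(36^k)$-time algorithm, the six branches for a triangle dominate the cost, so a faster algorithm for \textsc{IMBTG} would not by itself improve our bound.
Can triangles be handled more cheaply?
One may also ask whether they can be handled by data reduction alone, which would be a step towards the polynomial kernel for \textsc{IMBA} asked for in~\cite{Koa23}.

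\end{document}
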